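\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\Gf}{G_{\mathrm{flow}}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\htr}{htr}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\title[Determinantal instrumental variables]{A short proof of the determinantal instrumental variable criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear structural equation model expresses a covariance matrix in terms of coefficients attached to the edges of a mixed graph. Weihs et al.\ gave max-flow conditions under which an edge coefficient can be recovered as a ratio of subdeterminants of this matrix. Their proof rests on the trek separation theorem and on an asymmetric variant of it. We give a short, self-contained proof for all mixed graphs, cyclic ones included. It needs only Jacobi's identity for the minors of an inverse, the integrality of maximum flows, and the fact that a cycle and its reverse have the same sign. The one lemma on which it is based also yields the edgewise half-trek criterion.
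\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear structural equation model} describes a random vector $X=(X_1,\dots,X_n)^T$ as the solution of
\[
X=\lambda_0+\Lambda^TX+\epsilon,
\]
where the error $\epsilon$ has a positive definite covariance matrix $\Omega$. The directed and bidirected edges of a mixed graph $G$ specify which entries of $\Lambda=(\lambda_{ij})$ and $\Omega=(\omega_{ij})$ may be nonzero. The identification problem asks which coefficients $\lambda_{ij}$ are determined by the covariance matrix of $X$,
\begin{equation}\label{eq:sigma}
\Sigma=(\sigma_{ij})=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
\end{equation}

\begin{exmp}\label{ex:iv}
The instrumental variable model has edges $1\to2$, $2\to3$ and $2\bi3$. The structural equation for $X_3$ gives
\[
\sigma_{13}=\lambda_{23}\sigma_{12}+\operatorname{Cov}(X_1,\epsilon_3).
\]
The graph forces the last term to vanish and does not force $\sigma_{12}$ to vanish. Hence $\lambda_{23}=\sigma_{13}/\sigma_{12}$ for generic parameters.
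\end{exmp}

The main theorem of \citet[Theorem 3.8]{weihs} extends this formula from entries of $\Sigma$ to arbitrary minors. Its hypotheses concern flows in a network $\Gf$ built from two copies of $G$, and the published proof has two parts. The denominator is nonzero by the trek separation theorem of \citet{std}, extended to cyclic graphs by \citet{dst}. The formula itself comes from a second separation result, for a matrix in which the two copies of $\Lambda$ in \eqref{eq:sigma} have different supports. That result is proved with the Cauchy--Binet formula, the loop-erased walk identity of \citet{fomin}, a subdivision of the bidirected edges, and a comparison of flows before and after subdividing. Later work has developed such methods for acyclic graphs \citep{kumor,drw} and for latent factor models \citep{hochsprung}. We have not found a shorter proof of the original theorem there or elsewhere.

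We simplify the argument in two ways. First, we follow Example~\ref{ex:iv} and expand a single column of a minor along the edges entering a single node of $\Gf$. The unwanted terms then vanish one at a time, so no modified covariance matrix is needed. Second, we decide which minors vanish directly. By Jacobi's identity they are, up to a common factor and sign, minors of a sparse matrix that becomes symmetric when its columns are permuted. In such a minor, terms with the same monomial differ only by reversing cycles, so they cannot cancel. This replaces trek separation, and it needs no subdivision and no special treatment of directed cycles.

The closest earlier work is that of \citet{dst}. They already view $\Sigma$ as a path matrix of the doubled graph, which they expand by the formula in \citet{talaska}. After subdividing the bidirected edges, they prove that equal monomials have equal signs by a study of ``up-down cycles''. Thus the absence of cancellation is their discovery, and our contribution to it is the one-paragraph proof. The passage between disjoint paths and bijections is due to \citet{ingleton}, and cycle reversal in symmetric determinants is classical \citep{harary}.

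Section~\ref{sec:pre} fixes notation. Section~\ref{sec:ratio} contains the complete proof of the determinantal criterion. Section~\ref{sec:edgewise} and the appendix, on which that proof does not depend, derive the edgewise criterion of \citet{weihs} from the same lemma. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Mixed Graphs and Covariance Matrices}

Let $G$ be a mixed graph on $V=\{1,\dots,n\}$, with directed edges $i\to j$, bidirected edges $i\bi j$, and no self-loops. Directed cycles are allowed. We write $\pa(v)=\{u:u\to v\in G\}$ and $\sib(v)=\{u:u\bi v\in G\}$. The set $\des(v)$ consists of the endpoints of directed walks from $v$ with at least one edge.

The parameter space $\Theta$ consists of the pairs $(\Lambda,\Omega)$ in which $\Lambda$ is supported on the directed edges, $I-\Lambda$ is invertible, and $\Omega$ is positive definite and supported on the diagonal and the bidirected edges. It is a nonempty open set in the space of the free entries. We also regard these entries as indeterminates. A function of them is called \emph{nonzero} if it is nonzero as a rational function.

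\begin{defn}[Flow Network]
Let $V'=\{1',\dots,n'\}$ be a copy of $V$. The network $\Gf$ has node set $V\cup V'$ and the following weighted edges:
\begin{align*}
&j\to i\ \text{ and }\ i'\to j', &&\text{both of weight }\lambda_{ij}, &&\text{if }i\to j\in G;\\
&i\to j', &&\text{of weight }\omega_{ij}, &&\text{if }i=j\text{ or }i\bi j\in G.
\end{align*}
\end{defn}

The weighted adjacency matrix $W$ of $\Gf$ and the matrix $P=(I-W)^{-1}$ are
\begin{equation}\label{eq:block}
W=\begin{pmatrix}\Lambda^T&\Omega\\0&\Lambda\end{pmatrix},
\qquad
P=\begin{pmatrix}(I-\Lambda)^{-T}&\Sigma\\0&(I-\Lambda)^{-1}\end{pmatrix},
\end{equation}
as block multiplication shows. In particular, $\sigma_{ij}=P_{ij'}$.

\begin{defn}[Linkage]
Let $R$ and $C$ be sets of $k$ nodes in a directed graph. A \emph{linkage} from $R$ to $C$ is a family of $k$ pairwise node-disjoint directed paths, each starting in $R$ and ending in $C$. Paths do not repeat nodes and may consist of a single node.
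\end{defn}

For flow computations, every node and edge has capacity $1$. By the integrality theorem for flows \citep[Chapter 26]{cormen}, the max-flow from $R$ to $C$ equals $k$ if and only if there is a linkage from $R$ to $C$.

\subsection{Generic Identifiability}

\begin{defn}[Identifiability]
An edge $u\to v$ is \emph{generically identifiable} if, for every parameter outside a proper algebraic subset of $\Theta$, all points of $\Theta$ with the same $\Sigma$ have the same $\lambda_{uv}$. It is \emph{rationally identifiable} if $\lambda_{uv}$ agrees with a rational function of $\Sigma$ outside such a subset.
\end{defn}

\begin{rem}\label{rem:solve}
Suppose that a vector $\lambda$ of edge coefficients satisfies a square system $A\lambda=b$ on all of $\Theta$, with $\det A$ nonzero. Suppose also that the entries of $A$ and $b$ are polynomials in $\Sigma$ and in coefficients that are generically (rationally) identifiable. Then the entries of $\lambda$ are generically (rationally) identifiable. Indeed, exclude the zero set of $\det A$ and the exceptional sets of the known coefficients; their union is a proper algebraic subset. For any remaining parameter, all points with the same $\Sigma$ share $A$ and $b$, and hence share $\lambda=A^{-1}b$. In the rational case, substitute the known formulas into $A^{-1}b$.
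\end{rem}

\section{Linkages and Identification by Ratios of Determinants}\label{sec:ratio}

Each parameter may label two edges of $\Gf$, so terms of a determinant could in principle cancel. The following symmetry prevents this.

\begin{defn}[Symmetric Network]
A \emph{symmetric network} is a finite directed graph without loops, together with a map $x\mapsto x'$ on its node set $N$ satisfying $x''=x\neq x'$. We require that the \emph{mirror image} $y'\to x'$ of every edge $x\to y$ be an edge. The edges are weighted by indeterminates, and two distinct edges have the same weight exactly when they are mirror images.
\end{defn}

The network $\Gf$ is symmetric. In any symmetric network with weighted adjacency matrix $W$, the polynomial $\det(I-W)$ has constant term $1$, so $P=(I-W)^{-1}$ exists.

\begin{lem}\label{lem:key}
In a symmetric network, let $R,C\subset N$ with $|R|=|C|$. Then $\det P_{R,C}$ is nonzero if and only if there is a linkage from $R$ to $C$.
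\end{lem}

\begin{proof}
Call a bijection $f:N\setminus C\to N\setminus R$ \emph{admissible} if, for each $x$, either $f(x)=x$ or $x\to f(x)$ is an edge. Let $m_f=\prod_{f(x)\neq x}W_{x,f(x)}$ be its monomial. Jacobi's identity \citep[Section 0.8.4]{horn} is the first equality in
\begin{equation}\label{eq:jacobi}
\pm\det(I-W)\,\det P_{R,C}=\det\,(I-W)_{N\setminus C,\,N\setminus R}
=\sum_{f\text{ admissible}}\sign(f)\,(-1)^{\deg m_f}\,m_f,
\end{equation}
and the second is the Leibniz formula. It suffices to prove two claims.

\emph{The sum has a term if and only if there is a linkage.} Given a linkage, send each non-final node of a path to its successor, and fix every node off the paths. This map is admissible. Conversely, let $f$ be admissible. From each $r\in R$, follow $r,f(r),f(f(r)),\dots$ until $C$ is reached. Since $f$ is injective and takes no value in $R$, no node occurs twice, either within one sequence or in two different ones. So the sequences terminate and form a linkage.

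\emph{If $m_f=m_g$, then $\sign(f)=\sign(g)$.} Form a directed graph $\Gamma_f$ on $N$ by drawing an arrow from $x$ to $f(x)'$ for each $x\notin C$. A node $x$ has one outgoing arrow if $x\notin C$, one incoming arrow if $x'\notin R$, and no others. Thus $\Gamma_f$ is a disjoint union of directed paths and cycles, where cycles of length one or two are allowed. For $z\neq x'$, an arrow joining $x$ and $z$ corresponds to a factor $W_{xz'}$ or $W_{zx'}$ of $m_f$. These are the same indeterminate, and it belongs to no other pair $\{x,z\}$. So $m_f$ determines the number of arrows joining $x$ and $z$. All remaining arrows at $x$ join it to $x'$, and their number is then determined by the degree of $x$, which does not depend on $f$. Hence $\Gamma_f$ and $\Gamma_g$ agree up to the directions of their arrows. Every path must be directed towards its only node in $C$, so $\Gamma_g$ arises from $\Gamma_f$ by reversing some cycles $c_1,\dots,c_q$. Viewing these as cyclic permutations, we have $g^{-1}f=c_1^2\cdots c_q^2$, which is even.
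\end{proof}

We can now prove the criterion. In $\Sigma_{S,T\cup\{u\}}$, the rows and the columns indexed by $T$ are kept in a fixed order and column $u$ is placed last. If $u\in T$, that column is repeated.

\begin{thm}[{\citealp[Theorem 3.8]{weihs}}]\label{thm:main}
Let $w_0,\dots,w_\ell$ be distinct parents of $v$ in a mixed graph $G$, and assume that $w_i\to v$ is generically (rationally) identifiable for $1\le i\le\ell$. Obtain $\Gf^*$ from $\Gf$ by deleting the edges $w_i'\to v'$ for $0\le i\le\ell$. Let $S\subset V$ and $T\subset V\setminus\{v,w_0\}$, with $|S|=|T|+1=k$, satisfy the following:
\begin{enumerate}[(a)]
\item $\des(v)$ is disjoint from $T\cup\{v\}$;
\item in $\Gf$, the max-flow from $S$ to $T'\cup\{w_0'\}$ is $k$;
\item in $\Gf^*$, the max-flow from $S$ to $T'\cup\{v'\}$ is less than $k$.
\end{enumerate}
Then $\det\Sigma_{S,T\cup\{w_0\}}$ is nonzero, and
\begin{equation}\label{eq:main}
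\lambda_{w_0v}=\frac{\det\Sigma_{S,T\cup\{v\}}-\sum_{i=1}^{\ell}\lambda_{w_iv}\det\Sigma_{S,T\cup\{w_i\}}}{\det\Sigma_{S,T\cup\{w_0\}}}.
\end{equation}
In particular, $w_0\to v$ is generically (rationally) identifiable.
\end{thm}

\begin{proof}
For any node $x$ of $\Gf$, put $d(x)=\det\,[\,P_{S,T'}\mid P_{S,x}\,]$. By \eqref{eq:block}, $d(u')=\det\Sigma_{S,T\cup\{u\}}$ for $u\in V$. Since $P=I+PW$ and $v'\notin S$, linearity in the last column gives
\begin{equation}\label{eq:expand}
d(v')=\sum_{x\to v'}W_{xv'}\,d(x).
\end{equation}

Consider an edge $x\to v'$ with $x\notin\{w_0',\dots,w_\ell'\}$, and suppose that $d(x)$ is nonzero. Then $x\notin T'$, and Lemma~\ref{lem:key} gives a linkage from $S$ to $T'\cup\{x\}$. No path of this linkage visits $v'$. Indeed, such a path would continue within $V'$ either to $T'$, placing a descendant of $v$ in $T$, or to $x$, placing $v$ on a directed cycle. Both possibilities contradict (a). So the linkage lies in $\Gf^*$, and appending the edge $x\to v'$ yields a linkage from $S$ to $T'\cup\{v'\}$ in $\Gf^*$. This contradicts (c).

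Therefore \eqref{eq:expand} reduces to $d(v')=\sum_{i=0}^{\ell}\lambda_{w_iv}\,d(w_i')$. By (b) and Lemma~\ref{lem:key}, $d(w_0')$ is nonzero. This proves \eqref{eq:main}, and Remark~\ref{rem:solve} gives identifiability.
\end{proof}

The conclusion in \citet{weihs} is that the edge is rationally identifiable ``by the equation'' \eqref{eq:main}. That equation is rational in $\Sigma$ and the known coefficients, so it passes on whichever kind of identifiability is assumed for them. We have made the two cases explicit, as they do in their Theorem 3.5.

\begin{exmp}
The graph in Figure 3 of \citet{weihs} has directed edges $1\to2$, $2\to3$, $4\to3$, $3\to5$ and bidirected edges $1\bi2$, $1\bi5$, $3\bi5$. For $v=2$, $w_0=1$, $S=\{3,5\}$ and $T=\{4\}$, equation \eqref{eq:expand} reads
\[
d(2')=\lambda_{12}\,d(1')+\omega_{12}\,d(1)+\omega_{22}\,d(2).
\]
Every path in $\Gf$ from $5$ to $1$, $2$ or $4'$ passes through $3\in S$, so $d(1)=d(2)=0$. The paths $3\to4\to4'$ and $5\to1'$ form a linkage, so $d(1')$ is nonzero. Thus $\lambda_{12}=d(2')/d(1')$.
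\end{exmp}

\begin{rem}
Conditions (a) and (c) served only to exclude linkages from $S$ to $T'\cup\{x\}$ for the in-neighbors $x$ of $v'$ outside $T'\cup\{w_0',\dots,w_\ell'\}$. They can be replaced by this weaker requirement, which allows $v$ to lie on a directed cycle. For instance, it still gives $\lambda_{23}=\sigma_{13}/\sigma_{12}$ when the edge $3\to2$ is added in Example~\ref{ex:iv}.
\end{rem}

\section{Edgewise Generic Identifiability}\label{sec:edgewise}

The other sufficient condition of \citet{weihs} refines the half-trek criterion of \citet{fdd}. We state it in terms of $\Gf$. A \emph{trek} from $y$ to $z$ is a directed walk from $y$ to $z'$, and it is a \emph{half-trek} if its first edge enters $V'$. The walk $y\to y'$ represents the empty trek. Let $\tr(y)$ and $\htr(y)$ be the sets of vertices reached from $y$ by treks and by half-treks, respectively; both contain $y$. A \emph{half-trek system with no sided intersection} from $Y$ to $E$ is a family of $|Y|=|E|$ pairwise node-disjoint half-treks from $Y$ to $E$. The expansion $P=\sum_{m\ge0}W^m$ shows that $\sigma_{yz}$ is the total weight of the treks from $y$ to $z$, as a formal power series.

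\begin{thm}[{\citealp[Theorem 4.1]{weihs}}]\label{thm:edge}
Let $S$ and $E$ be disjoint subsets of $\pa(v)$, and assume that the edges from $S$ to $v$ are generically (rationally) identifiable. Let $Y\subset V\setminus(\{v\}\cup\sib(v))$, with $|Y|=|E|$, satisfy the following:
\begin{enumerate}[(i)]
\item a half-trek system with no sided intersection leads from $Y$ to $E$;
\item $\tr(y)\cap\pa(v)\subset S\cup E$ for each $y\in Y$;
\item $h\to y$ is generically (rationally) identifiable whenever $y\in Y$ and $h\in H_y:=\htr(v)\cap\pa(y)$.
\end{enumerate}
Then the edges from $E$ to $v$ are generically (rationally) identifiable.
\end{thm}

\begin{proof}
For $y\in Y$ and $z\in V$, let
\begin{equation}\label{eq:a}
a_{yz}=\sigma_{yz}-\sum_{h\in H_y}\lambda_{hy}\sigma_{hz}.
\end{equation}
This is the total weight of the treks from $y$ to $z$ whose first edge does not enter $H_y$.

Consider a trek counted by $a_{yv}$. Suppose that its last edge leaves a node of $V$. Since $y\notin\{v\}\cup\sib(v)$, this is not its only edge, so the trek begins $y\to h$ with $h\in\pa(y)$. The mirror image of the remainder is a half-trek from $v$ to $h$. Hence $h\in H_y$, a contradiction. So the last edge is $p'\to v'$ with $p\in\pa(v)$, and $p\in S\cup E$ by (ii). Grouping the treks by their last edge gives
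\[
\sum_{e\in E}a_{ye}\lambda_{ev}=a_{yv}-\sum_{s\in S}a_{ys}\lambda_{sv},\qquad y\in Y.
\]
This system is nonsingular by (i) and Lemma~\ref{lem:A} below. By (iii), Remark~\ref{rem:solve} applies.
\end{proof}

\begin{lem}\label{lem:A}
Suppose that a half-trek system with no sided intersection leads from $Y$ to $E$. For arbitrary sets $H_y\subset\pa(y)$, the matrix $A=(a_{ye})_{y\in Y,e\in E}$ given by \eqref{eq:a} has nonzero determinant.
\end{lem}

Appendix~\ref{app} deduces this from Lemma~\ref{lem:key}.

\begin{rem}
The February 2017 version of \citet{weihs} omits empty treks from the definitions of $\tr$ and $\htr$, although its proof needs them. For $\htr$ the convention is immaterial. If no nonempty half-trek leads from $v$ to itself, then $\epsilon_v$ is uncorrelated with $X_{\pa(v)}$, and regression identifies all edges into $v$. For $\tr$ the empty trek is necessary. The graph with edges $y\to e$, $e\to v$, $y\to v$, $e\bi v$ would otherwise satisfy the hypotheses with $Y=\{y\}$, $E=\{e\}$, $S=\emptyset$. Yet replacing $(\lambda_{ev},\lambda_{yv},\epsilon_v)$ by $(\lambda_{ev}+t,\ \lambda_{yv}-t\lambda_{ye},\ \epsilon_v-t\epsilon_e)$ leaves $\Sigma$ unchanged for every $t$.
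\end{rem}

\section{Conclusion}\label{sec:conclusion}

The determinantal criterion is the structural equation of one vertex, inserted into one column of a minor. The graph enters only in deciding which of the resulting minors vanish, and Lemma~\ref{lem:key} settles this from the mirror symmetry of $\Gf$. Applied to all square submatrices of $\Sigma_{S,T}$, the lemma also shows that the generic rank of $\Sigma_{S,T}$ is the max-flow from $S$ to $T'$. The flow form of the trek separation theorem is thus a by-product of the proof.

\appendix

\section{Proof of Lemma~\ref{lem:A}}\label{app}

We split the nodes of $Y$, following the auxiliary flow graph that \citet{kumor} introduced for acyclic models. For each $y\in Y$, add nodes $\hat y$ and $\hat y'$, and add edges $y\to\hat y$ and $\hat y'\to y'$ with a new indeterminate weight $t_y$. If an old edge leaves $y$ and does not enter $H_y$, move its tail to $\hat y$. If an old edge enters $y'$ and does not leave $H_y'$, move its head to $\hat y'$. An edge may have both ends moved. The result is a symmetric network, with weight matrix $\hat W$, say. Put $\hat P=(I-\hat W)^{-1}$ and $\hat Y=\{\hat y:y\in Y\}$.

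Contracting the new edges gives a bijection from the walks leading from $\hat y$ to $e'$ onto the treks counted by $a_{ye}$. Erase the loops from the given half-treks and lift them through this bijection. The lifts are disjoint: each visits only one node of $\hat Y$, and a lift that visits $\hat z'$ also visits $z'$. They therefore form a linkage from $\hat Y$ to $E'$, and $\det\hat P_{\hat Y,E'}$ is nonzero by Lemma~\ref{lem:key}.

Let $\theta$ multiply the weight of each old edge by $t_z$ for every end of that edge that was moved to $\hat z$ or $\hat z'$. Mirror images receive the same factor, so $\theta$ is a well-defined substitution of the indeterminates. Along a walk from $\hat y$ to $e'$, the traversals of new edges correspond one-to-one to the moved ends of old edges, except for the tail of the first edge. Hence $\theta(a_{ye})=t_y\hat P_{\hat y e'}$, and
\[
\theta(\det A)=\Big(\prod_{y\in Y}t_y\Big)\det\hat P_{\hat Y,E'}\neq0.
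\]
It follows that $\det A$ is nonzero.\qed

\end{document}
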